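# A short proof that cluster tilting subcategories glue along perverse schobers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ proved that cluster tilting subcategories in the stalks of a perverse schober on a marked surface induce a cluster tilting subcategory of its global sections. We give a short proof from the definitions, which includes the existence of the induction functors and the Frobenius property. The main new observation is that a morphism into a left induced section vanishes on every edge as soon as it vanishes on the external edges. The same observation gives a converse.

## 1. Introduction

Let $\mathbf G$ be a spanning ribbon graph of a marked surface, without $1$-valent vertices. Let $\mathcal F$ be a $\mathbf G$-parametrized perverse schober, and let $\mathcal H=\lim\mathcal F$ be its stable $\infty$-category of global sections. A fiber sequence in $\mathcal H$ is called *exact* if it splits on every external edge. A fiber sequence in a stalk $\mathcal F(v)$ is called *exact* if it splits along every halfedge at $v$. The definitions are recalled in §2.

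**Theorem A** (Christ [C1, Theorems 1 and 5.1]). *For each vertex $v$, the evaluation functor $\mathcal H\to\mathcal F(v)$ has a left adjoint $\operatorname{ind}^L_v$ and a right adjoint $\operatorname{ind}^R_v$. The exact $\infty$-category $\mathcal H$ is Frobenius. If $\mathcal T_v\subset\mathcal F(v)$ is cluster tilting for every $v$, then*
$$\operatorname{add}\bigcup_v\operatorname{ind}^L_v(\mathcal T_v)\qquad\text{and}\qquad\operatorname{add}\bigcup_v\operatorname{ind}^R_v(\mathcal T_v)$$
*are cluster tilting subcategories of $\mathcal H$.*

### Previous work

Cluster tilting objects in $1$-periodic topological Fukaya categories were classified in [C2]. The general theorem was proved in [C1] and applied to higher Teichmüller theory in [C3]. The proof in [C1] is the only one I know. It has five parts.

1. Induction functors for edges, vertices and subgraphs are built from Kan extensions and colimits in a category of lax sections. Their restrictions are computed by transport along trajectories (§§4.1–4.3).
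2. Boundary restriction is shown to be a spherical functor (Corollary 4.7, also [CDW]). The Frobenius property then follows from a result of [C2].
3. Rigidity is proved by decomposing extension groups and following each summand to the boundary (Lemmas 5.4 and 5.5).
4. Resolutions on one side are obtained by attaching one vertex at a time (§5.2).
5. Resolutions on the other side use a comparison of left and right induction through spherical twists (Proposition 4.23).

### What is new

We prove Theorem A in full, using no result of these papers.

- An induced section is written down as a direct sum of local objects. Its universal property is the invertibility of a triangular matrix (Lemma 2).
- A new vanishing lemma (Lemma 3) gives rigidity at once, without computing any extension group.
- Resolutions on one side are obtained for the whole graph in one step. Those on the other side follow from a single pullback.

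The proof uses no spherical functors, twists, lax sections, line fields or subgraphs. Section 5, which is not needed for Theorem A, proves a converse that is not in [C1].

Several ideas are borrowed. The shape of our induced sections is that of Christ's trajectories. The identification of left and right induction from the boundary in Lemma 4 is observed in the proof of [C1, Theorem 4.6]. Step 2 of §4 is a global version of the argument of [C1, Lemma 5.8]. Step 3 is Salce's trick [S].

## 2. Setting

We use basic facts about stable $\infty$-categories [L, Chapter 1]. We write $\hom$ for mapping spectra, and equalities of morphisms are meant in the homotopy category. We write $\operatorname{add}$ for closure under finite sums and summands.

### 2.1. Exact structures

Let $\Phi\colon\mathcal C\to\mathcal D$ be an exact functor of stable $\infty$-categories. In the exact structure *induced by* $\Phi$, a fiber sequence $X\to Y\to Z$ is exact if $\Phi$ splits it. Equivalently, $\Phi$ kills the connecting morphism $Z\to X[1]$. Equivalently again, $\Phi Y\to\Phi Z$ is a split epimorphism. Pullbacks of exact sequences are exact.

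An object is *projective* if all exact sequences ending in it split. *Injective* objects are defined dually. The category is *Frobenius* if it has enough of both and the two classes coincide.

Suppose $\Phi$ has a left adjoint $\Lambda$. By adjunction, a morphism out of $\Lambda N$ that is killed by $\Phi$ is zero. So $\Lambda N$ is projective. Moreover, $\Phi$ sends each counit $\Lambda\Phi X\to X$ to a split epimorphism. Hence $\mathcal C$ has enough projectives, and they form $\operatorname{add}(\operatorname{im}\Lambda)$. Dually, a right adjoint of $\Phi$ supplies the injectives.

A full subcategory $\mathcal T=\operatorname{add}\mathcal T$ is *cluster tilting* [C1, Definition 2.7] if it has the following three properties.

- *Rigidity.* For $T,T'\in\mathcal T$, every morphism $T\to T'[1]$ killed by $\Phi$ is zero.
- *Left resolutions.* Every $X$ fits into an exact sequence $T_1\to T_0\to X$ with $T_0,T_1\in\mathcal T$.
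- *Right resolutions.* Every $X$ fits into an exact sequence $X\to T^0\to T^1$ with $T^0,T^1\in\mathcal T$.

If $\mathcal T=\operatorname{add}\mathcal T$ has left resolutions, then it contains every projective object, because the resolution of such an object splits.

### 2.2. The graph

For a halfedge $h$, let $e(h)$ be its edge and let $h^+$ be the next halfedge at its vertex. We call $h$ internal or external according as $e(h)$ is. Let $\bar h$ be the other half of $e(h)$ if $h$ is internal, and let $\bar h=h$ if $h$ is external. Define a permutation $s$ of the halfedges by
$$sh=(\bar h)^+.$$
We need two properties.

- **(G1)** $h^+\neq h$ for all $h$.
- **(G2)** Every cycle of $s$ contains an external halfedge.

The first says that no vertex is $1$-valent. For the second, the surface is the thickening of $\mathbf G$, and the cycles of $s$ are the walks along its boundary circles. By the definitions of a marked surface and a spanning graph, each boundary circle is cut by marked points into intervals, and an external edge ends on each interval.

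### 2.3. The schober

The schober consists of stable $\infty$-categories $\mathcal F(v)$ and $\mathcal F(e)$, together with an exact functor $\mathcal F(v)\to\mathcal F(e(h))$ for each halfedge $h$ at $v$. Put
$$\mathcal V=\prod_v\mathcal F(v),$$
and regard these functors as functors $F_h\colon\mathcal V\to\mathcal F(e(h))$. As all valencies are at least $2$, the axioms [C1, Definition 3.13] say:

- there are adjunctions $L_h\dashv F_h\dashv R_h\dashv R'_h$, and $R_h$ is fully faithful;
- $F_hR_{h^+}$ is an equivalence, and $F_kR_{h^+}=0$ for $k\notin\{h,h^+\}$;
- $\ker R'_{h^+}=\ker F_h$.

Let $\mathcal L_h,\mathcal R_h\subset\mathcal V$ be the essential images of $L_h$ and $R_h$.

**Lemma 1.** *The functors $L_h$ and $R_h$ are fully faithful, and $\mathcal L_h=\mathcal R_{h^+}$. This subcategory is killed by $F_k$ for all $k\notin\{h,h^+\}$.*

*Proof.* In an adjoint triple, one outer functor is fully faithful if and only if the other is.

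If a fully faithful exact functor $K$ has a right adjoint $K'$, then its essential image is the left orthogonal of $\ker K'$. Indeed, the image lies in this orthogonal by adjunction. Conversely, if $X$ lies in the orthogonal, then the cofiber of $KK'X\to X$ lies both in the orthogonal and in $\ker K'$, so it is zero.

Applying this to $L_h$ and $R_{h^+}$, the third axiom gives $\mathcal L_h=\mathcal R_{h^+}$. The last claim is part of the second axiom. ∎

In particular, for every $B\in\mathcal V$ the functor $F_h$ induces equivalences
$$\hom(P,B)\simeq\hom(F_hP,F_hB)\qquad\text{for }P\in\mathcal L_h,\tag{1}$$
$$\hom(B,P)\simeq\hom(F_hB,F_hP)\qquad\text{for }P\in\mathcal R_h.\tag{2}$$

Give $\mathcal V$ the exact structure induced by $(F_h)_h$. It is the product of the exact structures on the stalks. By §2.1 and Lemma 1 it is Frobenius, with projective-injective objects $\operatorname{add}\bigcup_h\mathcal L_h$.

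### 2.4. Global sections

Choose a set $\Omega$ of halfedges consisting of one half of each internal edge. The limit $\mathcal H$ is the equalizer of the two functors
$$(F_h)_{h\in\Omega},\ (F_{\bar h})_{h\in\Omega}\colon\ \mathcal V\longrightarrow\prod_{h\in\Omega}\mathcal F(e(h)).$$
Let $U\colon\mathcal H\to\mathcal V$ be the forgetful functor. A global section $X$ is thus an object $UX\in\mathcal V$ with equivalences $F_hUX\simeq F_{\bar h}UX$ for $h\in\Omega$. We write $X_h=F_hUX$, and $\alpha_h=F_hU\alpha$ for a morphism $\alpha$. We identify $X_h$ with $X_{\bar h}$, so that $\alpha_h=\alpha_{\bar h}$. The exact structure on $\mathcal H$ is induced by
$$\partial X=(X_h)_{h\text{ external}}.$$

Mapping spectra in a limit are limits of mapping spectra. So there is a natural fiber sequence
$$\hom(X,Y)\longrightarrow\hom(UX,UY)\xrightarrow{\ d\ }\bigoplus_{h\in\Omega}\hom(X_h,Y_h),\qquad df=(F_hf-F_{\bar h}f)_h.\tag{3}$$

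**Duality.** From now on, the only properties of $\mathbf G$ and $\mathcal F$ that we use are (G1), (G2) and Lemma 1. They are preserved when we pass to opposite categories and reverse the cyclic orders. Indeed, this exchanges $L_h$ with $R_h$, and it replaces $s$ by the conjugate of $s^{-1}$ under $h\mapsto\bar h$. It also exchanges left and right induction. The notion of a cluster tilting subcategory is self-dual.

## 3. Induced sections

To extend $A\in\mathcal V$ to a global section, we add a summand $P_h$ for each internal halfedge $h$. It receives whatever leaves a vertex through $h$ and passes it on to $sh$.

Precisely, a *system of tails* for $A$ consists of objects
$$P_h\in\mathcal L_{\bar h}=\mathcal R_{sh},\qquad\text{with }P_h=0\text{ for external }h,$$
together with equivalences
$$O_h\simeq F_{\bar h}P_h\qquad\text{for internal }h,\tag{4}$$
where for every halfedge $h$ we put
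$$O_h=F_h(A\oplus P_{s^{-1}h}).$$

Every $A$ has a system of tails. Set $P_h=L_{\bar h}O_h$ for internal $h$, and let (4) be the unit. This defines $P_h$ in terms of $P_{s^{-1}h}$, and the recursion is well founded by (G2).

Given a system of tails, let $Z=A\oplus\bigoplus_kP_k$. By Lemma 1, $F_hP_k=0$ unless $k=s^{-1}h$ or $k=\bar h$. These two indices are distinct, since $s\bar h=h^+\ne h$. Hence $F_hZ=O_h\oplus F_hP_{\bar h}$, and (4) gives
$$F_hZ\simeq\begin{cases}O_h\oplus O_{\bar h}&\text{if $h$ is internal,}\\ O_h&\text{if $h$ is external.}\end{cases}\tag{5}$$
This is symmetric in $h$ and $\bar h$. So it makes $Z$ into a global section $\widehat A$ with $U\widehat A=Z$.

**Lemma 2.** *For every $Y\in\mathcal H$, restriction to the summand $A\subset U\widehat A$ is an equivalence $\hom(\widehat A,Y)\to\hom(A,UY)$.*

*Proof.* By (3) and (5), $\hom(\widehat A,Y)$ is the fiber of
$$d\colon\ \hom(A,UY)\oplus\bigoplus_{h\text{ internal}}\hom(P_h,UY)\longrightarrow\bigoplus_{h\text{ internal}}\hom(O_h,Y_h).$$
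It suffices to show that $d$ restricts to an equivalence on $\bigoplus_h\hom(P_h,UY)$. View this restriction as a square matrix indexed by the internal halfedges.

The only restrictions of $P_h$ that can be nonzero are $F_{\bar h}P_h\simeq O_h$ and the summand $F_{sh}P_h$ of $O_{sh}$. So column $h$ has nonzero entries only in row $h$ and, if $sh$ is internal, in row $sh$. By (G2) we can order the internal halfedges so that $h$ precedes $sh$ whenever both are internal. The matrix is then triangular. Its diagonal entries are $\pm F_{\bar h}$, and these are equivalences by (1). ∎

Hence $U$ has a left adjoint $I$, and $IA\simeq\widehat A$ for any system of tails. The unit $\eta\colon A\to UIA$ is the inclusion of the first summand in
$$UIA\simeq A\oplus P,\qquad\text{with $P$ projective in }\mathcal V.\tag{6}$$
By duality, $U$ also has a right adjoint $J$. The restrictions of $I$ and $J$ to the factor $\mathcal F(v)$ of $\mathcal V$ are $\operatorname{ind}^L_v$ and $\operatorname{ind}^R_v$.

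**Lemma 3 (vanishing lemma).** *Let $X\in\mathcal H$ and $A\in\mathcal V$. If $\alpha\colon X\to IA$ satisfies $\partial\alpha=0$, then $\alpha_h=0$ for every halfedge $h$.*

*Proof.* Let $\beta_h\colon X_h\to O_h$ be the component of $\alpha_h$ in (5). For internal $h$ we have $\alpha_h=(\beta_h,\beta_{\bar h})$, and for external $h$ we have $\beta_h=\alpha_h=0$. By (G2), it therefore suffices to show that $\beta_{sh}=0$ implies $\beta_h=0$ when $h$ is internal.

Let $f\colon UX\to P_h$ be the component of $U\alpha$. Then $F_{sh}f$ is a component of $\beta_{sh}$, so it is zero. Since $P_h\in\mathcal R_{sh}$, the equivalence (2) gives $f=0$. But (4) identifies $\beta_h$ with $F_{\bar h}f$, so $\beta_h=0$. ∎

**Lemma 4.** *$\mathcal H$ is Frobenius.*

*Proof.* The functor $\partial$ has left adjoint $\bigoplus_hIL_h$ and right adjoint $\bigoplus_hJR_h$, where $h$ runs over the external halfedges. By §2.1, it suffices to show that
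$$\bigcup_{h\text{ external}}I(\mathcal L_h)\qquad\text{and}\qquad\bigcup_{h\text{ external}}J(\mathcal R_h)$$
contain the same objects up to equivalence.

Let $h_0$ be external, put $h_i=s^ih_0$, and let $m\geq1$ be minimal such that $h_m$ is external. Since $s$ is a permutation, every external halfedge also occurs as such an $h_m$. Define a *strand* to be a sequence of objects
$$Q_i\in\mathcal L_{\bar h_i}=\mathcal R_{h_{i+1}}\qquad(0\le i<m)$$
with equivalences $F_{h_i}Q_{i-1}\simeq F_{\bar h_i}Q_i$ for $0<i<m$. Every $Q_0\in\mathcal L_{h_0}$ begins a strand: put $Q_i=L_{\bar h_i}F_{h_i}Q_{i-1}$. Every $Q_{m-1}\in\mathcal R_{h_m}$ ends a strand: put $Q_{i-1}=R_{h_i}F_{\bar h_i}Q_i$.

By Lemma 1, $F_kQ_i=0$ for $k\notin\{\bar h_i,h_{i+1}\}$. So the equivalences of a strand glue $\bigoplus_iQ_i$ into a global section $Q$. Put $P_{h_i}=Q_i$ for $0<i<m$, and $P_h=0$ for all other $h$. This is a system of tails for $Q_0$, and its global section is $Q$. Thus $Q\simeq IQ_0$ by Lemma 2.

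Read backwards, the strand is a strand of the dual schober along $\bar h_m,\dots,\bar h_0$, with the same global section. So the dual statement gives $Q\simeq JQ_{m-1}$. ∎

## 4. Proof of Theorem A

We have constructed the adjoints and proved the Frobenius property. By duality, it remains to treat left induction.

The subcategory $\mathcal S=\prod_v\mathcal T_v$ is cluster tilting in $\mathcal V$. We must show that $\mathcal T=\operatorname{add}I(\mathcal S)$ is cluster tilting in $\mathcal H$. Since $\mathcal S$ contains the projectives of $\mathcal V$, it contains every $\mathcal L_h$, and (6) gives $UI(\mathcal S)\subset\mathcal S$.

**Step 1: rigidity.** Let $A,B\in\mathcal S$, and let $\alpha\colon IA\to IB[1]\simeq I(B[1])$ satisfy $\partial\alpha=0$. By Lemma 3, every $F_h$ kills $U\alpha$. Hence every $F_h$ kills the adjoint morphism
$$U\alpha\circ\eta\colon A\to(UIB)[1].$$
Both $A$ and $UIB$ lie in the rigid subcategory $\mathcal S$, so this morphism is zero. Thus $\alpha=0$. Rigidity passes to finite sums and summands, so $\mathcal T$ is rigid.

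**Step 2: left resolutions.** Fix $X\in\mathcal H$. As functors of $Y$, the three terms of (3) are corepresented by $X$, by $IUX$, and by
$$W=\bigoplus_{h\in\Omega}IL_hX_h\in\mathcal T.$$
The Yoneda lemma gives a fiber sequence
$$W\xrightarrow{\ w\ }IUX\xrightarrow{\ \varepsilon\ }X,\tag{7}$$
in which $\varepsilon$ is the counit and precomposition with $w$ corresponds to $d$.

Choose an exact sequence $A_1\to A_0\xrightarrow{q}UX$ with $A_0,A_1\in\mathcal S$, and let $\delta\colon UX\to A_1[1]$ be its connecting morphism. Let
$$p=\varepsilon\circ Iq\colon IA_0\to X,$$
and let $K$ be the fiber of $p$. We have $Up\circ\eta=q$, and each $F_hq$ is a split epimorphism. So each $p_h$ is a split epimorphism, and $K\to IA_0\to X$ is exact.

The octahedral axiom gives a fiber sequence $IA_1\to K\to W$ with connecting morphism $I\delta\circ w$. Under the adjunctions, this morphism corresponds to $d(\eta\circ\delta)$. That is zero, because every $F_h$ kills $\delta$. Hence $K\simeq IA_1\oplus W$ lies in $\mathcal T$.

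**Step 3: right resolutions.** Fix $X\in\mathcal H$. By Lemma 4 there is an exact sequence $X\to N\to X'$ with $N$ projective. By Step 2, $N$ lies in $\mathcal T$, and there is an exact sequence $T_1\to T_0\to X'$ with $T_0,T_1\in\mathcal T$. The pullback $M=N\times_{X'}T_0$ fits into exact sequences
$$T_1\to M\to N\qquad\text{and}\qquad X\to M\to T_0.$$
The first splits, so $M\simeq T_1\oplus N$ lies in $\mathcal T$. The second is then a right resolution of $X$. This proves Theorem A. ∎

## 5. A converse

Lemma 3 also identifies the cluster tilting subcategories that arise by gluing. The result is analogous to Iyama–Yoshino reduction [IY], which for surface cluster categories corresponds to cutting along arcs [MP]. No Calabi–Yau or finiteness hypothesis is needed here.

For an edge $e=e(h)$, write $\operatorname{ind}^L_e=IL_h$. This is the left adjoint of evaluation at $e$.

**Theorem B.** *The assignment $(\mathcal T_v)_v\mapsto\operatorname{add}\bigcup_v\operatorname{ind}^L_v(\mathcal T_v)$ is a bijection from families of cluster tilting subcategories $\mathcal T_v\subset\mathcal F(v)$ to the cluster tilting subcategories of $\mathcal H$ that contain $\operatorname{ind}^L_e(\mathcal F(e))$ for every edge $e$.*

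*Proof.* Such a family is the same as a cluster tilting subcategory $\mathcal S\subset\mathcal V$. The map is well defined by Theorem A, because $\mathcal S$ contains every $\mathcal L_h$. If $IA\in\operatorname{add}I(\mathcal S)$, then (6) gives first $UIA\in\mathcal S$ and then $A\in\mathcal S$. So $\operatorname{add}I(\mathcal S)$ determines $\mathcal S$, and the map is injective.

Now let $\mathcal T\subset\mathcal H$ be cluster tilting and contain every $I(\mathcal L_h)$. Put
$$\mathcal S=\{A\in\mathcal V: IA\in\mathcal T\}.$$
This subcategory is closed under finite sums and summands, and it contains the projectives of $\mathcal V$. The sequence (7) is exact, because $U\varepsilon$ is a split epimorphism, and its first term lies in $\mathcal T$. So it splits whenever $X\in\mathcal T$. Hence $U(\mathcal T)\subset\mathcal S$ and $\mathcal T=\operatorname{add}I(\mathcal S)$. It remains to show that $\mathcal S$ is cluster tilting.

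*Rigidity.* Let $A,B\in\mathcal S$, and let $\delta\colon A\to B[1]$ be killed by every $F_h$. By Lemma 4 we can choose $j\colon IB[1]\to N$ with $N$ projective and $\partial j$ a split monomorphism. Since $N\in\operatorname{add}\bigcup_hI(\mathcal L_h)$, formula (6) shows that $UN\in\operatorname{add}\bigcup_h\mathcal R_h$. The morphism $A\to UN$ adjoint to $j\circ I\delta$ factors through $\delta$, so it is zero by (2). Hence $j\circ I\delta=0$, and so $\partial I\delta=0$. Rigidity of $\mathcal T$ gives $I\delta=0$. As $\eta$ is a split monomorphism, $\delta=0$.

*Resolutions.* For $A\in\mathcal V$, choose an exact sequence $T_1\to T_0\to IA$ with $T_0,T_1\in\mathcal T$. Since $T_1[1]$ is a summand of an object in the image of $I$, Lemma 3 applies to the connecting morphism. Therefore
$$UT_1\to UT_0\to UIA\simeq A\oplus P$$
is exact in $\mathcal V$, with $P$ projective. Let $K$ be the fiber of the composite $UT_0\to A$. Then $K\to UT_0\to A$ is exact. Pulling back along $P\to A\oplus P$ gives an exact sequence $UT_1\to K\to P$, so $K\simeq UT_1\oplus P$ lies in $\mathcal S$. Thus $\mathcal S$ has left resolutions. Since $\mathcal V$ is Frobenius, the argument of Step 3 gives right resolutions. ∎
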